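\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theor]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\HL}{\textnormal{HL}}
\newcommand{\pos}{\textnormal{pos}}
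\newcommand{\fpos}{\textnormal{f-pos}}
\newcommand{\sm}{\textnormal{sm}}
\newcommand{\der}{\textnormal{der}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The Hodge locus in level at least three]{On the algebraicity of the Hodge locus in level at least three: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\VV$ be a polarizable $\ZZ$-variation of Hodge structures of level at least $3$ on a smooth quasi-projective variety. Baldi, Klingler and Ullmo proved that its Hodge locus factorwise of positive period dimension consists of finitely many maximal atypical special subvarieties. We give a short proof of this theorem which uses no Ax--Schanuel or Zilber--Pink statement, no o-minimality and no root systems. The finitely many special subvarieties are read off from a stratification of a single Hodge bundle by the rank of the connection. Besides classical Hodge theory, the main tools are the constant rank theorem, Krull's intersection theorem and the Killing form.
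\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and main result}

\subsection{Hodge locus and level}\label{setting}
Throughout, $S$ is a smooth connected complex quasi-projective variety and $\VV$ is a polarizable variation of $\ZZ$-Hodge structures ($\ZZ$VHS) on $S$, with generic Hodge datum $(\G,D)$. The \emph{Hodge locus} $\HL(S,\VV^\otimes)$ consists of the points whose Mumford--Tate group is smaller than $\G$. Its study starts from the following result \cite{CDK}.

\begin{theor}[Cattani--Deligne--Kaplan]\label{CDK}
The set $\HL(S,\VV^\otimes)$ is the union of countably many closed irreducible algebraic subvarieties, namely the strict special subvarieties of $S$.
\end{theor}

Special subvarieties are recalled in Section~\ref{intersections}. One would like to know when finitely many of them suffice.

Let $\HH$ be the algebraic monodromy group of $\VV$, and let $\fh=\fh_1\oplus\dots\oplus\fh_r$ be the decomposition of its Lie algebra into $\QQ$-simple ideals. There is a corresponding splitting $D=D_1\times\dots\times D_r\times D'$. We adopt the normalisations of \cite[Sections 1.2 and 4.3]{BKU}: after passing to a finite \'etale cover and a partial compactification of $S$, the monodromy lies in $\HH(\QQ)$ and the period map
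\[
\Phi\colon S\longrightarrow \Gamma\backslash D=\Gamma_1\backslash D_1\times\dots\times\Gamma_r\backslash D_r\times D'
\]
is proper, with $\Gamma$ torsion-free. Its last component is constant. Each point of $D$ defines a Hodge decomposition $\fh_{j,\CC}=\bigoplus_k\fh_j^k$, where the exponent $k$ stands for the type $(k,-k)$. The dimensions of the summands do not depend on the point.

\begin{defi}\label{deflevel}\hfill
\begin{enumerate}
\item The variation $\VV$ has \emph{level at least $3$} if for each $j$ there is a $k\geq3$ with $\fh_j^k\neq0$.
\item An irreducible subvariety $Y\subset S$ has \emph{positive period dimension} if $\Phi_{|Y}$ is not constant. It is \emph{factorwise of positive period dimension} if, in addition, none of the maps $Y\to\Gamma_j\backslash D_j$ is constant. The unions of the strict special subvarieties with these properties are denoted by $\HL(S,\VV^\otimes)_\pos$ and $\HL(S,\VV^\otimes)_\fpos$.
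\end{enumerate}
\end{defi}

\subsection{Special subvarieties as (a)typical intersections}\label{intersections}
Let $Z\subset S$ be a closed irreducible subvariety with generic Hodge datum $(\G_Z,D_Z)$, and write $\Gamma_Z\backslash D_Z$ for the image of $D_Z$ in $\Gamma\backslash D$. One calls $Z$ \emph{special} if it is an irreducible component of $\Phi^{-1}(\Gamma_Z\backslash D_Z)$. A special subvariety is \emph{strict} if $Z\neq S$, or equivalently if $\G_Z\neq\G$. Put $P=\Phi(S)$.

\begin{defi}\label{defatyp}
A special subvariety $Z$ is \emph{atypical} if $\Phi(Z)$ lies in the singular locus of $P$, or if $P$ and $\Gamma_Z\backslash D_Z$ have excess intersection along $\Phi(Z)$. The latter means that each irreducible component $P_Z$ of $P\cap(\Gamma_Z\backslash D_Z)$ containing $\Phi(Z)$ satisfies
\begin{equation}\label{excess}
\codim_{\Gamma\backslash D}P_Z<\codim_{\Gamma\backslash D}P+\codim_{\Gamma\backslash D}\Gamma_Z\backslash D_Z .
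\end{equation}
\end{defi}

This is \cite[Definition 2.2]{BKU}, where $P_Z$ is tacitly identified with $\Phi(Z)$. Remark~\ref{blowup} explains when the two agree, and why one must use $P_Z$ when they do not.

\subsection{The algebraicity theorem}
Our purpose is to give a simple proof of the main result of \cite{BKU}, which is Theorem 1.5 there.

\begin{theor}[Baldi--Klingler--Ullmo]\label{main}
Suppose that $\VV$ has level at least $3$. Then $\HL(S,\VV^\otimes)_\fpos$ is the union of finitely many maximal atypical special subvarieties, and is therefore algebraic. When $\G^{\ad}$ is simple, the same holds for $\HL(S,\VV^\otimes)_\pos$.
\end{theor}

The finiteness comes from the following statement, in which $\fh_Y\subset\fh$ is the Lie algebra of the algebraic monodromy group of the smooth locus of $Y$.

\begin{theor}\label{normal}
Suppose that $\VV$ has level at least $3$. There are finitely many strict special subvarieties $Z_1,\dots,Z_N$ of $S$ such that $\fh_Y$ is an ideal of $\fh$ for every closed irreducible subvariety $Y\subset S$ which lies in none of the $Z_i$.
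\end{theor}

Atypical intersections play no role in the proof of Theorem~\ref{normal}. The word ``atypical'' in Theorem~\ref{main} is supplied by a separate local statement, \cite[Theorem 3.3]{BKU}, which we also reprove.

\begin{theor}\label{atyp}
If $\VV$ has level at least $3$, all strict special subvarieties of $S$ are atypical.
\end{theor}

Here is the idea behind Theorem~\ref{normal}. The projector $v$ onto $\fh_Y$ is a flat Hodge class along $Y$, in a variation $\cE$ which does not depend on $Y$. It lifts $Y$ to the total space of $F^0\cE$. We cut this space into finitely many strata, each of which maps with constant rank to the fibre of $\cE$ in flat coordinates. The stratum containing the generic point of the lift sweeps out a germ of manifold $T$ at $v$. The monodromy of $Y$ preserves $T$, and hence so does $\fh_Y$. If the stratum is Hodge generic, analytic continuation shows that a whole ideal of $\fh$ is tangent to $T$. But the tangent space of $T$ lies in $F^{-1}$ by Griffiths transversality, and in level at least $3$ this forces the ideal to annihilate $v$.

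\subsection{Related work}
In \cite{BKU}, Theorem~\ref{main} is deduced from Theorem~\ref{atyp} and the geometric Zilber--Pink theorem. The latter is proved there with o-minimality, the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}, and the algebraicity of period images \cite{BBT}. Baldi and Urbanik \cite{BU} later removed o-minimality by establishing a version in families of the differential Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Khelifa's extension of Theorem~\ref{main} to mixed variations \cite{Kh} rests on their work. We neither use nor reprove the geometric Zilber--Pink theorem. All of this is replaced by Proposition~\ref{tangency}.

The proof of Theorem~\ref{atyp} in \cite{BKU} first shows that $\fh$ is generated in level $1$ and then applies Kostant's results on root systems of Levi factors. The account by Griffiths \cite{Gr} also goes through generation in level $1$ and roots. Our Proposition~\ref{lie} is the counterpart of \cite[Proposition 7.5]{BKU}, and needs no generation hypothesis.

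Several ideas are borrowed. Klingler and Otwinowska \cite{KO} studied the Hodge locus through flat leaves in the total space of a Hodge bundle, which they combined with the Ax--Lindemann theorem. Restricting a flat connection to a subvariety and extracting a Lie algebra from its image is central to \cite{BCFN}. The action on the germ $T$ is the classical holonomy of a leaf. The ideal used for Proposition~\ref{lie} is the kernel of the isotropy representation, familiar from reductive homogeneous spaces. Lemma~\ref{equations} adapts the standard bound on the number of equations of a Hodge locus \cite[Section 5.3]{Voisin}. The new point is that the monodromy of the subvariety $Y$ itself can take the place of functional transcendence.

\subsection{Outline of the paper}
Section~\ref{prelim} lists the classical results we use. Theorem~\ref{normal} is proved in Section~\ref{secnormal} and Theorem~\ref{atyp} in Section~\ref{secatyp}. Section~\ref{secmain} deduces Theorem~\ref{main}.

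\section{Preliminaries}\label{prelim}

\subsection{Some notation}
Let $W\to S$ be a morphism from a smooth connected quasi-projective variety, and let $V$ be the rational fibre of $\VV$ at a base point of $W$. We write $\G_W\subset\GL(V)$ for the generic Mumford--Tate group of the pulled back variation. We write $\HH_W\subset\GL(V)$ for the identity component of the Zariski closure of its monodromy. Their Lie algebras over $\QQ$ are $\fg_W\subset\fg$ and $\fh_W\subset\fh$. For a closed irreducible subvariety $Y\subset S$, the same symbols refer to $W=Y^\sm$.

\subsection{Mumford--Tate groups and monodromy}
Apart from Theorem~\ref{CDK}, we use the following facts.

\begin{itemize}
\item[(H1)] The flat bundle underlying a polarizable $\ZZ$VHS on $W$, its connection and its Hodge filtration are algebraic \cite[(4.13)]{Schmid}. They satisfy Griffiths transversality, $\nabla F^p\subset F^{p-1}\otimes\Omega^1_W$.
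\item[(H2)] (Theorem of the fixed part, \cite[(7.22)--(7.24)]{Schmid}.) A global flat rational section of such a variation which is a Hodge class at one point is a Hodge class everywhere. A variation with trivial monodromy is constant.
\item[(H3)] (Deligne, Andr\'e \cite[Theorem 1]{Andre}.) The group $\HH_W$ is a normal subgroup of $\G_W^\der$. In particular $\fh_W$ is a semisimple ideal of $\fg_W$.
\item[(H4)] The Mumford--Tate group of a polarizable Hodge structure is the subgroup fixing its Hodge tensors. At every point of $D$, a semisimple ideal of $\fg$ is a Hodge substructure of weight $0$, polarized up to sign by its Killing form.
\end{itemize}

Recall also that the ideals of a semisimple Lie algebra are the sums of its simple factors. Thus an ideal of an ideal of $\fh$ is an ideal of $\fh$.

\begin{lem}\label{fixed}
Let $Y\subset S$ be a closed irreducible subvariety.
\begin{itemize}
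\item[(a)] If $\fh\subset\fg_Y$, then $\G_Y=\G$.
\item[(b)] If $Y$ is factorwise of positive period dimension, then $\fh_Y$ has non-zero projection to every $\fh_j$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The Hodge tensors at a Hodge generic point of $Y$ are fixed by $\G_Y\supset\HH$, so they extend to flat sections over $S$. By (H2) they are Hodge everywhere, hence fixed by $\G$. Now (H4) gives $\G\subset\G_Y$.

(b) Suppose the projection to $\fh_j$ vanishes. The subvariation of $\End\VV$ with fibre $\fh_j$ then has trivial monodromy on a finite \'etale cover of $Y^\sm$, so it is constant there by (H2). A point of $D_j$ is determined by the Hodge structure it induces on $\fh_j$. Hence $Y\to\Gamma_j\backslash D_j$ is constant.
\end{proof}

\section{Monodromy of subvarieties -- Finiteness}\label{secnormal}

Theorem~\ref{normal} follows from two propositions. The first involves no Hodge theory.

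\begin{prop}\label{tangency}
Let $\iota\colon(Y,y)\to(W,w)$ be a holomorphic map of pointed connected complex manifolds, and let $\rho$ be a representation of $\pi_1(W,w)$ on a finite-dimensional $\QQ$-vector space $V$. Let $\fh_Y\subset\fh_W$ be the Lie algebras of the Zariski closures of the images of $\pi_1(Y,y)$ and $\pi_1(W,w)$. Let $E$ be an algebraic representation of $\GL(V)$, and let $\sigma$ be a holomorphic section of the associated flat bundle $(\cE,\nabla)$ on $W$. Assume that
\begin{itemize}
\item[(i)] the bundle map $\nabla\sigma\colon TW\to\cE$ has constant rank;
\item[(ii)] the section $\iota^*\sigma$ is flat.
\end{itemize}
Then $\fh_Y$ is contained in an ideal $\fa$ of $\fh_W$ such that $\fa\cdot\sigma(w)\subset\nabla\sigma(T_wW)$.
\end{prop}

The second is the only place where the level is used.

\begin{prop}\label{lie}
Suppose that $\VV$ has level at least $3$. Let $\fa$ be an ideal of $\fh$, with the Hodge structure defined by a point of $D$. Let $\fm\subset\fa$ be a $\QQ$-Lie subalgebra which is a Hodge substructure. If $\fa^{-k}\subset\fm_\CC$ for all $k\geq2$, then $\fm=\fa$.
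\end{prop}

We first derive the theorem and then prove the propositions.

\subsection{Proof of Theorem~\ref{normal}}
Let $\cE$ be the filtered algebraic flat bundle underlying the variation $\End(\End\VV)$, whose fibre is $E=\End(\End V)$. Let $\pi\colon X\to S$ be the total space of $F^0\cE$, and let $\sigma$ be the tautological section of $\pi^*F^0\cE\subset\pi^*\cE$.

\medskip\noindent
\emph{Step 1: the subvarieties $Z_i$.} There is a finite partition of $X$ into smooth connected locally closed algebraic subvarieties $W$, the \emph{strata}, such that each map
\[
\nabla(\sigma_{|W})\colon TW\longrightarrow(\pi^*\cE)_{|W}
\]
has constant rank. Indeed, these maps are algebraic by (H1). So every non-empty closed subvariety of $X$ has a non-empty Zariski-open subset $W$ of this kind, and noetherian induction applies.

If a stratum satisfies $\G_W\neq\G$, then $\pi(W)\subset\HL(S,\VV^\otimes)$. An irreducible complex variety is not a countable union of strict closed subvarieties, so Theorem~\ref{CDK} shows that $\pi(W)$ lies in a single strict special subvariety. Choose one for each such stratum, and call them $Z_1,\dots,Z_N$.

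\medskip\noindent
\emph{Step 2: lifting $Y$ to a stratum.} Let $Y\subset S$ be a closed irreducible subvariety contained in no $Z_i$. As $\fh_Y$ is semisimple, the trace form of $\End V$ is non-degenerate on it. Let $v\in E$ be the orthogonal projector of $\End V$ onto $\fh_Y$. It is fixed by the normaliser of $\HH_Y$ in $\GL(V)$. This normaliser contains the monodromy of $Y^\sm$, and it contains $\G_Y$ by (H3). So $v$ extends to a flat section over $Y^\sm$ which is everywhere a Hodge class. This section is a holomorphic lift
\[
\iota\colon Y^\sm\longrightarrow X\qquad\text{with $\iota^*\sigma$ flat.}
\]

The Zariski closure of $\iota(Y^\sm)$ is irreducible, because $Y^\sm$ is a connected complex manifold. Hence some stratum $W$ meets it in a dense Zariski-open subset. Then $Y^\circ=\iota^{-1}(W)$ is the complement of a strict closed analytic subset of $Y^\sm$. It is therefore connected and dense, and has the same monodromy as $Y^\sm$. We take base points $y\in Y^\circ$ and $w=\iota(y)$, so that $\sigma(w)=v$.

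Since $Y^\circ\subset\pi(W)$ and $Y$ lies in no $Z_i$, we have $\G_W=\G$. By (H3), $\fh_W$ is an ideal of $\fh$.

\medskip\noindent
\emph{Step 3: transversality.} Apply Proposition~\ref{tangency} to $\iota\colon Y^\circ\to W$. It gives an ideal $\fa$ of $\fh_W$, hence of $\fh$, which contains $\fh_Y$ and satisfies
\[
\fa\cdot v\subset\nabla\sigma(T_wW)\subset F^{-1}E_\CC .
\]
The second inclusion holds because $\sigma$ is a section of $F^0$. As $v$ is a Hodge class, the map $\fa\to E$, $A\mapsto A\cdot v$, is a morphism of $\QQ$-Hodge structures. Its kernel $\fm$ is a Lie subalgebra and a Hodge substructure. For $k\geq2$ we have
\[
\fa^{-k}\cdot v\subset E^{-k,k}\cap F^{-1}E_\CC=0 .
\]
Proposition~\ref{lie} yields $\fm=\fa$. In other words, for every $A\in\fa$ the operator $\ad A$ commutes with the projector $v$, and so preserves its image $\fh_Y$. Thus $\fh_Y$ is an ideal of $\fa$, and hence of $\fh$. \qed

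\subsection{Proof of Proposition~\ref{tangency}}
Lift $\iota$ to a map $\tilde\iota\colon(\widetilde Y,\tilde y)\to(\widetilde W,\tilde w)$ of universal covers. In the flat trivialisation, $\sigma$ becomes a holomorphic map
\[
f\colon\widetilde W\to E_\CC,\qquad f(\gamma z)=\rho(\gamma)f(z)\quad\text{for }\gamma\in\pi_1(W,w),
\]
and $\nabla\sigma$ becomes $df$. By (i) the map $f$ has constant rank. By (ii) the map $f\circ\tilde\iota$ is constant, with value $v=\sigma(w)$. Define
\[
\fa=\{A\in\fh_W : A\cdot f(z)\in\im df_z\ \text{ for all }z\in\widetilde W\}.
\]
By the equivariance of $f$, this subspace is stable under conjugation by $\rho(\pi_1(W,w))$. It is then stable under the Zariski closure of that group, so it is an ideal of $\fh_W$. By definition $\fa\cdot v\subset\nabla\sigma(T_wW)$. It remains to prove that $\fh_Y\subset\fa$.

By the constant rank theorem, $f$ maps a small neighbourhood of any $z\in\widetilde W$ submersively onto a locally closed submanifold of $E_\CC$. Let $T(z)$ be the germ of this submanifold at $f(z)$. Submersions are open, so $T(z)$ does not depend on the neighbourhood, and $T(z')=T(z)$ for all $z'$ near $z$ with $f(z')=f(z)$. Consequently $u\mapsto T(\tilde\iota(u))$ is locally constant on the connected space $\widetilde Y$. Its value is a single germ $T$ at $v$. We also have $T(\gamma z)=\rho(\gamma)T(z)$. It follows that the monodromy of $Y$ fixes $v$ and preserves $T$.

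Let $\cO$ be the ring of germs of holomorphic functions on $E_\CC$ at $v$, let $J$ be its maximal ideal, and let $I$ be the ideal of $T$. The stabiliser of $v$ in $\GL(V)_\CC$ acts algebraically on each finite-dimensional space $\cO/J^n$. The subspace $(I+J^n)/J^n$ is stable under the monodromy of $Y$, hence under its Zariski closure, hence under $\fh_Y$. Up to sign, an element $A\in\fh_Y$ acts by derivation along the linear vector field $\xi_A\colon e\mapsto A\cdot e$. Krull's intersection theorem now gives
\[
\xi_A(I)\subset\bigcap_{n\geq1}(I+J^n)=I .
\]
So $\xi_A$ is tangent to $T$, which means that $A\cdot f(z)\in\im df_z$ for all $z$ near $\tilde w$.

Finally, $A\cdot f$ defines a holomorphic section of the vector bundle $\operatorname{coker}(df)$ on the connected manifold $\widetilde W$. It vanishes near $\tilde w$, hence everywhere. Thus $A\in\fa$. \qed

\subsection{Proof of Proposition~\ref{lie}}
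Let $\fq$ be the orthogonal of $\fm$ for the Killing form of $\fa$. By (H4) we have $\fa=\fm\oplus\fq$ as $\QQ$-Hodge structures, and by invariance of the form $[\fm,\fq]\subset\fq$. The subspace
\[
\fc=\{A\in\fm : [A,\fq]=0\}
\]
is normalised by $\fm$ and centralised by $\fq$, so it is an ideal of $\fa$.

The hypothesis and Hodge symmetry give $\fa^k\subset\fm_\CC$ for $|k|\geq2$, and therefore $\fq_\CC\subset\fa^{-1}\oplus\fa^0\oplus\fa^1$. For $k\geq3$ we obtain
\[
[\fa^k,\fq_\CC]\subset\fq_\CC\cap\bigoplus_{i\geq2}\fa^i=0 ,
\]
that is, $\fa^k\subset\fc_\CC$. Every simple factor of $\fa$ has a non-zero component of some degree $k\geq 3$, so the ideal $\fc$ omits none of them. Hence $\fa=\fc\subset\fm$. \qed

\section{Strict special subvarieties are atypical}\label{secatyp}

Let $Z$ be a strict special subvariety. At a point of $D_Z$, the tangent spaces of $D$ and $D_Z$ are $\bigoplus_{k\geq1}\fg^{-k}$ and $\bigoplus_{k\geq1}\fg_Z^{-k}$, and the horizontal subbundle $T_hD\subset TD$ has fibre $\fg^{-1}$. Put
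\[
n=\codim_DD_Z=\sum_{k\geq1}\dim(\fg/\fg_Z)^{-k},\qquad c=\dim(\fg/\fg_Z)^{-1}.
\]
As $D_Z$ is homogeneous, $c$ does not depend on the point.

\begin{lem}\label{equations}
Let $M\subset D$ be a locally closed complex submanifold tangent to $T_hD$. Near each of its points $x$, the set $M\cap D_Z$ is the zero locus of $c$ holomorphic functions on $M$.
\end{lem}

\begin{proof}
The image of $T_hD$ in the normal bundle of $D_Z$ is a subbundle of rank $c$. We can therefore choose local generators $z_1,\dots,z_n$ of the ideal of $D_Z$ such that $dz_{c+1},\dots,dz_n$ annihilate $T_hD$ at the points of $D_Z$. On $T_hD$, near $x$, we can then write
\[
dz_j=\sum_{i=1}^n z_i\,\omega_{ij}\qquad(j>c),
\]
with holomorphic sections $\omega_{ij}$ of the dual of $T_hD$.

Let $\gamma$ be a germ of holomorphic arc in $M\cap\{z_1=\dots=z_c=0\}$ with $\gamma(0)=x$. The functions $u_j=z_j\circ\gamma$, for $j>c$, vanish at $0$ and solve the linear system $u_j'=\sum_{i>c}\omega_{ij}(\gamma')\,u_i$. They vanish identically, so $\gamma$ lies in $D_Z$. By the curve selection lemma, $M\cap\{z_1=\dots=z_c=0\}$ and $M\cap D_Z$ have the same germ at $x$.
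\end{proof}

\begin{proof}[Proof of Theorem~\ref{atyp}]
We first show that $c<n$. Otherwise $\fg_Z^{-k}=\fg^{-k}$ for all $k\geq2$. Proposition~\ref{lie}, with $\fa=\fh$ and $\fm=\fh\cap\fg_Z$, then gives $\fh\subset\fg_Z$. By Lemma~\ref{fixed}(a), this contradicts the strictness of $Z$.

We may assume that $\Phi(Z)$ meets $P^\sm$. Let $P_Z$ be as in Definition~\ref{defatyp}. A general point of $P_Z$ lies in $P^\sm$ and on no other component of $P\cap(\Gamma_Z\backslash D_Z)$. Lift it to a point $x\in D_Z$. The preimage $M\subset D$ of $P^\sm$ is tangent to $T_hD$: this holds on a dense subset by Griffiths transversality, and everywhere by continuity. Near $x$, the covering $D\to\Gamma\backslash D$ embeds $M\cap D_Z$ in $P_Z$. Lemma~\ref{equations} gives
\[
\dim P_Z\geq\dim_x(M\cap D_Z)\geq\dim P-c>\dim P-n ,
\]
which is \eqref{excess}.
\end{proof}

\begin{rmk}\label{blowup}
Suppose that $\Phi(Z)$ meets $P^\sm$ and that the fibre dimension of $\Phi$ does not jump at a general point $z\in Z$. The second condition holds for instance when $\Phi$ is immersive, as is assumed in \cite[Section 6.2]{BKU}. Then $P_Z=\Phi(Z)$. Indeed, $\Phi\colon S\to P$ is open near $z$, so for a small neighbourhood $U$ of $z$ the set $\Phi(U)\cap P_Z=\Phi(U\cap Z)$ is open in $P_Z$.

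Without such a condition, \eqref{excess} can fail for a trivial reason if $P_Z$ is replaced by $\Phi(Z)$. Let $C$ be a curve carrying the mirror quintic variation, which has level $3$, algebraic monodromy group $\mathbf{Sp}_4$ and a period domain of dimension $4$. Equip $C^5$ with the sum of its five pull-backs. In $\Delta=\{s_1=s_2\}\subset C^5$, choose a smooth irreducible closed curve which passes through a very general point and dominates each factor. Let $S$ be the blow-up of $C^5$ along it. The exceptional divisor $Z$ is a maximal strict special subvariety, factorwise of positive period dimension. Here $\Phi(Z)$ has codimension $19=15+4$, whereas the actual intersection $P_Z$, the image of $\Delta$, has codimension $16$.
\end{rmk}

\section{Proof of Theorem~\ref{main}}\label{secmain}

Let $Z_1,\dots,Z_N$ be given by Theorem~\ref{normal}, and let $Y$ be a strict special subvariety factorwise of positive period dimension. If $\fh_Y$ were an ideal of $\fh$, Lemma~\ref{fixed}(b) would give $\fh=\fh_Y\subset\fg_Y$. Lemma~\ref{fixed}(a) would then contradict the strictness of $Y$. So $Y$ lies in some $Z_i$, and this $Z_i$ is also factorwise of positive period dimension.

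It follows that $\HL(S,\VV^\otimes)_\fpos$ is the union of those $Z_i$ which are factorwise of positive period dimension. Among them, keep the ones which are maximal for inclusion. These are maximal among all strict special subvarieties, since a larger one would again be factorwise of positive period dimension and so would lie in some $Z_i$. By Theorem~\ref{atyp}, they are maximal atypical special subvarieties.

If $\G^{\ad}$ is simple, then $r\leq1$ and $\HL(S,\VV^\otimes)_\pos=\HL(S,\VV^\otimes)_\fpos$. \qed

\end{document}
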